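# Demailly systems for Higgs bundles: the exact solvability range in every dimension, and uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** L. Zhang proved that on a compact Riemann surface, for specially chosen data and large parameters, the Higgs–Demailly system is solvable at its terminal parameter exactly when the Higgs bundle is H-ample. We determine the exact range of solvability on every compact Hermitian manifold, for arbitrary data and all positive exponents. The determinant may be replaced by a general concave homogeneous operator. We describe the degeneration at the end of this range and, for the determinant, find exactly the ranks and exponents for which solutions are always unique. On curves we also solve Demailly's second system up to the ampleness threshold.

## 1. Introduction

### 1.1. Setting

Let $(X,\omega)$ be a compact connected Hermitian manifold of dimension $n$, and put $\Delta=\sqrt{-1}\Lambda\partial\bar\partial$. By Gauduchon's theorem [G], there is a smooth positive probability measure $\mu$ with $\int\Delta\phi\,d\mu=0$ for all $\phi$. We write $\int$ for integration against $\mu$. The degree of a line bundle with curvature $R$ is $\int\sqrt{-1}\Lambda R$. The degree of a torsion-free sheaf is that of its determinant. This is a positive multiple of the usual degree for the Gauduchon metric conformal to $\omega$.

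Let $(E,\theta)$ be a Higgs bundle of rank $r$. A Hermitian metric $h$ has mean curvature
$$K_h=\sqrt{-1}\Lambda\big(R_h+[\theta,\theta_h^*]\big),$$
with trace-free part $K_h^\circ$. Scalars are identified with multiples of the identity.

The Harder–Narasimhan polygon $\mathcal P$ is the least concave function on $[0,r]$ with $\mathcal P(\operatorname{rk}\mathcal F)\ge\deg\mathcal F$ for all saturated Higgs subsheaves $\mathcal F\subset E$. Its slopes $\nu_k=\mathcal P(k)-\mathcal P(k-1)$ form the Harder–Narasimhan type $\nu=(\nu_1\ge\dots\ge\nu_r)$. The last slope $\nu_r$ is the infimum of the slopes of nonzero torsion-free Higgs quotients. On a curve, $\nu_r>0$ is equivalent to H-ampleness [BMR, Theorem 3.8], and $K_h>0$ is Griffiths positivity.

Let $\Gamma$ be an open convex cone of Hermitian $r\times r$ matrices, invariant under unitary conjugation, with $I\in\Gamma$ and $0\notin\Gamma$. Let $F\in C^\infty(\Gamma)\cap C(\overline\Gamma)$ be invariant, concave and homogeneous of degree one, with
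$$F>0\ \text{ on }\Gamma,\qquad F=0\ \text{ on }\partial\Gamma,\qquad F(I)=1.$$
The main example is $F=\det^{1/r}$ on the positive cone. Others are the normalized $k$-th roots of the elementary symmetric functions on the Gårding cones. Identify vectors with diagonal matrices, and put
$$\sigma(Y)=\inf\{s:Y+s\in\Gamma\},\qquad \tau_*=\sigma(\nu).$$
For the determinant, $\tau_*=-\nu_r$.

Fix a metric $h_0$, a smooth function $a>0$, and constants $\lambda,\kappa>0$. Write $h=e^{-f}e^uh_0$, with $f$ real and $u$ trace-free and $h_0$-Hermitian. Here $e^uh_0$ means $h_0(e^u\cdot,\cdot)$. For $\tau\in\mathbb R$ consider
$$K_h+\tau\in\Gamma,\qquad F(K_h+\tau)^r=e^{\lambda f}a,\qquad K_h^\circ=-e^{\kappa f}u. \tag{$D_\tau$}$$
The Higgs–Demailly system of [Z] is the case $n=1$, $F=\det^{1/r}$, $\kappa=1$, $\tau=(1-t)\alpha$.

### 1.2. Previous results

The system comes from Demailly [D1]. On curves with $\theta=0$, Pingali [P] solved $(D_0)$ for sums of ample line bundles, and Murakami [M] solved it for all ample bundles. Zhang [Z] extended this to H-ample Higgs bundles.

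In all three papers $\alpha$ and $\lambda$ must be large, and $a$ is determined by an initial solution. Global uniqueness is proved only at $t=0$. Pingali writes that openness at general $t$ "seems elusive at present (if true at all)".

In higher dimension, Li, Zhang and Zhang [LZZ] proved for $\theta=0$ that $\nu_r>0$ is equivalent to the existence of a metric with $K_h>0$. They also found the limit of the equation $K_h^\circ=-\varepsilon u$ as the constant $\varepsilon$ tends to zero. The papers [FWYY, WYY] prescribe the covariant tensor $h(K_h\cdot,\cdot)$ and its twists, and [FWYY] includes Higgs fields. These results do not solve the coupled system $(D_\tau)$.

### 1.3. New results

**Theorem 1 (existence).** *For all data as in §1.1 and every $\tau\in\mathbb R$, the following are equivalent:*

1. *$(D_\tau)$ has a smooth solution;*
2. *some metric $h$ satisfies $K_h+\tau\in\Gamma$ everywhere;*
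3. *$\nu+\tau\in\Gamma$, that is, $\tau>\tau_*$.*

Taking $n=1$, $F=\det^{1/r}$, $\kappa=1$ and $\tau=0$ gives the main theorem of [Z], without its restrictions on $\lambda$ and $a$. The new content is statement 1. For $\theta=0$, the equivalence of 2 and 3 can also be derived from [LZZ].

For $n\ge2$ our operator acts on the mean curvature, exactly as in the formula of [Z]. It is not Demailly's $nr\times nr$ determinant of the full curvature. The equivalence between ampleness and Griffiths positivity cannot be extended to higher dimension, by the counterexample of Du and Xie [DX].

**Theorem 2 (degeneration).** *Let $h_\ell$ solve $(D_{\tau_\ell})$ with $\tau_\ell\downarrow\tau_*$. Then $f_\ell\to-\infty$ uniformly, and $e^{\kappa f_\ell}/\int e^{\kappa f_\ell}$ converges in $C^1$ to the unique positive solution $\rho$ of*
$$\frac1\kappa\Delta\log\rho+\frac{\operatorname{tr}K_{h_0}}r+\tau_*=\Big(\frac{\deg E}r+\tau_*\Big)\rho,\qquad\int\rho=1. \tag{1.1}$$
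*Along a subsequence, $K_{h_\ell}+\tau_\ell\to\rho\,(\Phi+\tau_*)$ in every $L^p$ with $p<\infty$. Here $\Phi$ is $h_0$-Hermitian with constant eigenvalues $\nu$. Its spectral filtration is the Harder–Narasimhan filtration: if $\nu_k>\nu_{k+1}$, the top $k$ eigenvectors span a saturated Higgs subsheaf of degree $\mathcal P(k)$.*

**Theorem 3 (uniqueness).** *Let $F=\det^{1/r}$, and fix $r,\lambda,\kappa$.*

*(a) Suppose $r=1$, or $r=2$ and $\lambda\ge\kappa$. Then for all data and all $\tau>\tau_*$, the solution of $(D_\tau)$ is unique, has invertible linearization, and depends smoothly on $\tau$.*

*(b) In every other case there are an elliptic curve, a sum of $r$ ample line bundles with $\theta=0$, and data $h_0,a$ for which $(D_0)$ has at least two solutions.*

In particular, in rank two Pingali's openness holds along the whole path. The examples in (b) use the freedom to choose $a$.

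Demailly later proposed a second system [D2, (3.3) and (3.3°)]. With right-hand sides of the type used in [D1], on a curve it reads
$$\begin{gathered}K_h+t\operatorname{tr}K_h>0,\qquad \det(K_h+t\operatorname{tr}K_h)^{1/r}=e^{\lambda f}a\,(\operatorname{tr}K_h)^{-\beta},\\ K_h^\circ=-\varepsilon e^{\kappa f}(\operatorname{tr}K_h)\,u.\end{gathered}\tag{$D'_t$}$$
He asked whether such systems can be solved down to the positivity threshold [D2, Question 1.16]. Murakami [M, §3] left open whether they prove Griffiths' conjecture on curves.

**Theorem 4.** *Let $n=1$, $\lambda,\kappa,\varepsilon>0$, $\beta\ge0$ and $t>-1/r$. For any Higgs bundle and any $h_0,a$, the system $(D'_t)$ has a smooth solution if and only if $\nu_r+t\deg E>0$.*

The case $t=0$ answers Murakami's question. The theorem also answers the existence part of Demailly's question on curves. We do not assert that these solutions form a continuous path in $t$.

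## 2. Standard facts

Write $K_{h_0}=b+\Psi$, with $b$ scalar and $\Psi$ trace-free. Put $\bar b=\int b=\deg E/r$ and $\nu^\circ=\nu-\bar b$. If $K^\circ(u)$ denotes $K^\circ_{e^uh_0}$, then
$$K_h=b+\Delta f+K^\circ(u).$$
On endomorphisms let $D''=\bar\partial+[\theta,\cdot]$. We normalize $|dz_k|=1$ at a point where $\omega=\sqrt{-1}\sum dz_k\wedge d\bar z_k$.

Besides linear elliptic theory and Leray–Schauder degree, we use three facts.

**(F1) Green estimates.** If $\Delta\phi\ge-B$, then $\sup\phi-\int\phi\le CB$. Also $\|\phi-\int\phi\|_{W^{2,p}}\le C_p\|\Delta\phi\|_\infty$ for $1<p<\infty$.

**(F2) Chern–Weil formula** [Br], [S, Lemma 3.2]. If $\pi$ is the $h$-orthogonal projection onto a saturated Higgs subsheaf $\mathcal F$, then
$$\deg\mathcal F=\int\big(\operatorname{tr}(\pi K_h)-|D''\pi|_h^2\big).$$
The Higgs case follows from the ordinary one, because $\operatorname{tr}(\pi\sqrt{-1}\Lambda[\theta,\theta_h^*])=|[\theta,\pi]|_h^2$.

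**(F3) Uhlenbeck–Yau regularity** [UY], [LT, Theorem 3.4.3]. An orthogonal projection $\pi\in W^{1,2}$ with $(1-\pi)\bar\partial\pi=0$ is almost everywhere the projection onto a saturated coherent subsheaf. If also $(1-\pi)\theta\pi=0$, this is a Higgs subsheaf.

For decreasing vectors with equal sums, write $x\prec y$ if each partial sum of $x$ is at most the corresponding partial sum of $y$. Then $x$ is a convex combination of permutations of $y$, and $\langle z,x\rangle\le\langle z,y\rangle$ for every decreasing $z$.

Let $\operatorname{eig}$ denote the decreasing vector of eigenvalues. For $\pi$ of rank $k$, the trace $\operatorname{tr}(\pi K_h)$ is at most the sum of the top $k$ eigenvalues, and this sum is concave in $k$. Hence (F2) gives, for every metric $h$,
$$\nu\prec\int\operatorname{eig}K_h. \tag{2.1}$$

## 3. The trace-free equation with a variable weight

This section concerns
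$$K^\circ(u)=-cu, \tag{3.1}$$
where $c$ is a smooth positive function. Put $\chi(x)=(e^x-1)/x$, with $\chi(0)=1$. Write $\phi[x,y]$ for the divided difference of a function $\phi$, with $\phi[x,x]=\phi'(x)$.

The first lemma is standard for $\psi(x)=x^2/2$; see [NZ, Z].

**Lemma 1.** *Let $W$ be $h_0$-Hermitian, and let $\psi$ be smooth on an interval containing its eigenvalues $w_i$. In a unitary eigenbasis at any point,*
$$\Delta\operatorname{tr}\psi(W)=\operatorname{tr}\big(\psi'(W)(K_{h_0}-K_{e^Wh_0})\big)+\sum_{i,j}\psi'[w_i,w_j]\,\chi(w_i-w_j)\,|(D''W)_{ij}|^2.$$
*The last sum is nonnegative if $\psi$ is convex.*

*Proof.* Let $\partial_0$ be the $(1,0)$-part of the Chern connection of $h_0$, and put $B=e^{-W}\partial_0e^W$. Then
$$K_{e^Wh_0}-K_{h_0}=\sqrt{-1}\Lambda\big(\bar\partial B+[\theta,e^{-W}\theta^*e^W-\theta^*]\big).$$
We have $B_{ji}=\chi(w_i-w_j)(\partial_0W)_{ji}$, so $\partial\operatorname{tr}\psi(W)=\operatorname{tr}(\psi'(W)B)$. Applying $-\sqrt{-1}\Lambda\bar\partial$ gives
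$$\Delta\operatorname{tr}\psi(W)=-\operatorname{tr}\big(\psi'(W)\sqrt{-1}\Lambda\bar\partial B\big)+\sum\psi'[w_i,w_j]\chi(w_i-w_j)|(\bar\partial W)_{ij}|^2.$$
The trace of $\psi'(W)$ against the contracted commutator is
$$\sum\big(\psi'(w_i)-\psi'(w_j)\big)(e^{w_i-w_j}-1)|\theta_{ij}|^2.$$
This is the same sum with $[\theta,W]$ in place of $\bar\partial W$. ∎

The next argument is Murakami's [M, §2.1].

**Lemma 2.** *There is a constant $C$, independent of $c$, such that every solution of (3.1) satisfies*
$$\int(\sup|u|-|u|)\le C,\qquad \sup|u|\int c\le C(1+\sup c).$$

*Proof.* Let $N=(1+|u|^2)^{1/2}$. Then $\frac12\Delta|u|^2=N\Delta N+|\bar\partial N|^2$ and $|\bar\partial N|^2\le\sum_i|(\bar\partial u)_{ii}|^2$. Lemma 1 gives $N\Delta N\ge c|u|^2+\operatorname{tr}(u\Psi)$. Therefore
$$\Delta N\ge c(N-1)-|\Psi|.$$
Since $N-1\le|u|\le N$, the first estimate follows from (F1). Integration gives $\int c(N-1)\le C$. The second estimate now follows from
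$$\sup|u|\int c\le\int c|u|+\sup c\int(\sup|u|-|u|).\qquad∎$$

The next lemma extends the limit theorem of [LZZ] to variable weights and Higgs fields. As there, the filtration is produced by Simpson's method [S, §5].

**Lemma 3.** *Let $(u_\ell,c_\ell)$ solve (3.1). Suppose that $\epsilon_\ell=\int c_\ell\to0$ and that $\rho_\ell=c_\ell/\epsilon_\ell$ is uniformly bounded. Then $v_\ell=-\epsilon_\ell u_\ell$ is uniformly bounded. A subsequence converges in every $L^p$, $p<\infty$, to an endomorphism $v$ with constant eigenvalues $\nu^\circ$. The spectral filtration of $v$ is the Harder–Narasimhan filtration.*

*Proof.* Boundedness follows from Lemma 2. Put $\chi_\epsilon(x)=\int_0^{1/\epsilon}e^{sx}ds$. As $\epsilon\downarrow0$, this increases to $1/|x|$ for $x<0$ and to $+\infty$ for $x\ge0$.

Integrate Lemma 1 with $\psi=x^2/2$ and multiply by $\epsilon_\ell$. This gives
$$\int\sum_{i,j}\chi_{\epsilon_\ell}(v_{\ell,j}-v_{\ell,i})|(D''v_\ell)_{ij}|^2+\int\rho_\ell|v_\ell|^2=\int\operatorname{tr}(v_\ell\Psi),$$
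where $v_{\ell,i}$ are the eigenvalues of $v_\ell$. As $v_\ell$ is Hermitian, it is therefore bounded in $W^{1,2}$. Pass to a subsequence such that $v_\ell\to v$ weakly in $W^{1,2}$ and almost everywhere, and $\rho_\ell\to\rho$ weak-* in $L^\infty$. Then $\int\rho=1$.

Fix $\delta>0$. For large $\ell$ we may bound $\chi_{\epsilon_\ell}$ below by $\chi_\delta$. The operators $\chi_\delta(-\operatorname{ad}v_\ell)^{1/2}$ converge boundedly almost everywhere, so weak lower semicontinuity applies. Let $\ell\to\infty$ and then $\delta\downarrow0$. With $y=\operatorname{eig}v$, monotone convergence yields
$$(D''v)_{ij}=0\quad\text{whenever }y_i\le y_j, \tag{3.2}$$
$$\int\sum_{y_i>y_j}\frac{|(D''v)_{ij}|^2}{y_i-y_j}+\int\rho|y|^2\le\int\operatorname{tr}(v\Psi). \tag{3.3}$$
By (3.2), $\bar\partial\operatorname{tr}v^k=0$ for all $k$. Hence $y$ is constant.

If $y_k>y_{k+1}$, let $\pi_k$ be the projection onto the top $k$ eigenvectors. It is a polynomial in $v$, so it lies in $W^{1,2}$. By (3.2), $(D''\pi_k)_{ij}$ equals $(D''v)_{ij}/(y_i-y_j)$ for $i\le k<j$ and vanishes otherwise. Thus $(1-\pi_k)D''\pi_k=0$, and (F3) gives a saturated Higgs subsheaf $\mathcal F_k$ of rank $k$. Summing over these $k$,
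$$v=y_r+\sum_k(y_k-y_{k+1})\pi_k,\qquad\sum_k(y_k-y_{k+1})|D''\pi_k|^2=\sum_{y_i>y_j}\frac{|(D''v)_{ij}|^2}{y_i-y_j}.$$
Now (3.3), (F2) and summation by parts give
$$|y|^2\le\sum_k(y_k-y_{k+1})(\deg\mathcal F_k-k\bar b)\le\langle y,\nu^\circ\rangle. \tag{3.4}$$

On the other hand, $K_{e^{u_\ell}h_0}=b+\rho_\ell v_\ell$. Passing to the limit in (2.1) gives $\nu^\circ\prec y$, so $|\nu^\circ|^2\le\langle\nu^\circ,y\rangle$. Adding this to (3.4) gives $|y-\nu^\circ|^2\le0$. Thus $y=\nu^\circ$, and equality in (3.4) forces $\deg\mathcal F_k=\mathcal P(k)$. ∎

The next lemma is a rescaling argument of the type used by Donaldson [Do].

**Lemma 4.** *Uniform bounds for $u$ and $K^\circ(u)$ imply a $C^1$ bound for $u$.*

*Proof.* The Higgs term is bounded. So in holomorphic frames on a fixed finite cover, the matrix $H$ of $e^uh_0$ satisfies
$$\omega^{k\bar l}\big(H_{k\bar l}-H_{\bar l}H^{-1}H_k\big)=O(1),$$
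with $H$ and $H^{-1}$ bounded.

Suppose $\sup|\nabla e^u|$ is unbounded along a sequence. Dilate coordinates by this factor around points where it is attained. The rescaled matrices have bounded gradient, hence bounded Laplacian. By interior $W^{2,p}$ estimates, a subsequence converges in $C^1_{\rm loc}(\mathbb C^n)$ to a nonconstant $H$, with $H$ and $H^{-1}$ bounded. In suitable linear coordinates the limit is smooth and satisfies
$$\Delta H=\sum_kH_{\bar k}H^{-1}H_k\ge0,\qquad\Delta H^{-1}=\sum_kH^{-1}H_kH^{-1}H_{\bar k}H^{-1}\ge0.$$

The averages of a bounded subharmonic function over large concentric balls converge to its supremum. So the averages of $H$ converge to a constant matrix $H_\infty\ge H$, and the averages of $|H-H_\infty|$ tend to zero. The averages of $H^{-1}$ then converge to $H_\infty^{-1}$, which gives $H^{-1}\le H_\infty^{-1}$. Hence $H=H_\infty$, a contradiction. ∎

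Degree theory was introduced into this problem by Pingali [P]. We compute the degree at a decoupled system, which is why no parameter needs to be large. Let $\mathcal H\to X$ be the bundle of trace-free $h_0$-Hermitian endomorphisms.

**Lemma 5.** *Let $U\subset[0,1]\times\mathbb R\times\mathcal H$ be relatively open and contain the slice $s=0$. Let $G$ and $c>0$ be smooth functions on $U$, and consider*
$$\Delta f=G(s,x,f,u),\qquad K^\circ(u)=-c(s,x,f,u)\,u. \tag{3.5}$$
*Assume the following.*

*(i) At $s=0$, the functions $G$ and $c$ do not depend on $u$, $\partial_fG>0$, and the first equation has a solution $f_0$.*

*(ii) The graphs of all solutions, for all $s$, lie in one compact subset of $U$.*

*Then (3.5) has a smooth solution at $s=1$.*

*Proof.* The endomorphism $\mathcal K(u)=e^{u/2}K^\circ(u)e^{-u/2}$ is a section of $\mathcal H$. It has the form
$$\mathcal K(u)=-J(u)\Delta_0u+q(x,u,\nabla u),\qquad J(u)=\int_{-1/2}^{1/2}e^{t\operatorname{ad}u}dt,$$
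where $\Delta_0=\frac12\sqrt{-1}\Lambda(\partial_0\bar\partial-\bar\partial\partial_0)$ and $q$ is smooth. The map $J(u)$ is a positive automorphism of $\mathcal H$. The operators $1-\Delta$ and $1-\Delta_0$ have index zero and are injective by the maximum principle, so they are invertible.

For $\vartheta\in[0,1]$ consider
$$\Delta f=G,\qquad\mathcal K(u)+cu=\vartheta\Psi.$$
At $\vartheta=0$ this is (3.5). Its solutions are the fixed points of
$$(f,u)\longmapsto\Big((1-\Delta)^{-1}(f-G),\ (1-\Delta_0)^{-1}\big(u-J(u)^{-1}(q+cu-\vartheta\Psi)\big)\Big).$$
This map is compact on $C^1$-bounded sets of pairs whose graphs stay in a compact subset of $U$. Its fixed points are smooth by elliptic regularity.

First take $\vartheta=0$. By (ii) and Lemma 4, all solutions are bounded in $C^1$. Choose an open $U'\Subset U$ containing the compact set in (ii). Take the degree on the set of pairs in a large $C^1$ ball whose graphs lie in $U'$. There are no solutions on the boundary, so the degree is independent of $s$. At $s=0$, excision lets us replace this set by any large ball.

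Now fix $s=0$ and vary $\vartheta$. The maximum principle gives $f=f_0$. Lemma 1 gives, for every $u$,
$$\tfrac12\Delta|u|^2\ge\operatorname{tr}\big(u(\Psi-\mathcal K(u))\big). \tag{3.6}$$
So solutions satisfy $|u|\le(1-\vartheta)\sup|\Psi|/\inf c$, and Lemma 4 bounds them in $C^1$. At $\vartheta=1$ the only solution is $(f_0,0)$.

The linearization there is $(\Delta-\partial_fG)\oplus(\mathcal K'(0)+c)$. The first summand is injective. Suppose $\mathcal K'(0)\eta+c\eta=0$. The terms of order $t^2$ in (3.6) for $u=t\eta$ give $\frac12\Delta|\eta|^2\ge c|\eta|^2$, so $\eta=0$. Hence the degree is $\pm1$. ∎

## 4. Proofs of Theorems 1 and 2

Averaging over the unitary group shows that $\operatorname{tr}Y>0$ and $F(Y)\le\operatorname{tr}Y/r$ for $Y\in\Gamma$. The function $\sigma$ is finite, convex, invariant and positively homogeneous. Moreover, $Y+s\in\Gamma$ exactly when $s>\sigma(Y)$.

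Concavity and homogeneity give $F(Y+s)\ge F(Y)+s$ for $Y\in\overline\Gamma$ and $s\ge0$. So for trace-free $Y$ and $z>0$ there is a unique $\Sigma(Y,z)>\sigma(Y)$ with $F(Y+\Sigma)=z$. It is smooth by the implicit function theorem, and
$$\max\{z,\sigma(Y)\}\le\Sigma(Y,z)\le\sigma(Y)+z. \tag{4.1}$$
Note also that $\sigma(\nu^\circ)=\bar b+\tau_*\ge0$.

### Proof of Theorem 1

Clearly 1 implies 2. If 2 holds, then (2.1) and convexity give
$$\tau_*=\sigma(\nu)\le\sigma\Big(\int\operatorname{eig}K_h\Big)\le\int\sigma(K_h)<\tau.$$

To prove that 3 implies 1, put $c=e^{\kappa f}$ and $z=(e^{\lambda f}a)^{1/r}$. Consider
$$\Delta f=s\big(\Sigma(-cu,z)-b-\tau\big)+(1-s)(e^f-1),\qquad K^\circ(u)=-cu. \tag{4.2}$$
At $s=1$ this is $(D_\tau)$. Condition (i) of Lemma 5 holds with $f_0=0$. It remains to bound $f$ and $u$.

*Step 1: estimates that hold uniformly for bounded $\tau$.* Since $\Sigma\ge z$, the right side of the scalar equation is bounded below, and is positive wherever $f$ is large. Therefore
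$$f\le C,\qquad\Delta f\ge-C.$$
By (F1) and Jensen's inequality, $\sup c\le C\int c$. Lemma 2 then gives $c|u|\le C$. By (4.1) and (F1),
$$|\Delta f|\le C,\qquad\Big\|f-\int f\Big\|_{W^{2,p}}\le C_p. \tag{4.3}$$
In particular, the oscillation of $f$ is bounded.

*Step 2: the lower bound for $\tau>\tau_*$.* Suppose there are solutions with $\inf f_\ell\to-\infty$ and $s_\ell\to s$. Then $f_\ell\to-\infty$ uniformly, and Lemma 3 applies. We have $-c_\ell u_\ell=\rho_\ell v_\ell$ and $z_\ell\to0$. By (4.1), along a subsequence,
$$\Sigma(-c_\ell u_\ell,z_\ell)-\rho_\ell\,\sigma(\nu^\circ)\longrightarrow0\quad\text{in every }L^p,\ p<\infty. \tag{4.4}$$
Integrate (4.2) and use $\int\rho_\ell=1$. In the limit,
$$0=s(\tau_*-\tau)-(1-s)<0,$$
a contradiction. Hence $f\ge-C$, and so $|u|\le C$. Lemma 5 gives a solution. ∎

### Proof of Theorem 2

Step 1 applies to the $h_\ell$. Suppose a subsequence of $f_\ell$ were bounded below. By Lemma 4 and elliptic regularity, a further subsequence would converge smoothly to a solution of (4.2) with $s=1$ and $\tau=\tau_*$. This contradicts Theorem 1. So $f_\ell\to-\infty$ uniformly, and Lemma 3 and (4.4) apply.

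By (4.3), $\log\rho_\ell$ is bounded in $W^{2,p}$. By (4.2) and (4.4), every $C^1$ limit $\rho$ solves (1.1). That equation has at most one solution. This follows from the maximum principle if $\bar b+\tau_*>0$, and from the normalization if $\bar b+\tau_*=0$. Hence the whole sequence $\rho_\ell$ converges.

Finally, along the subsequence of Lemma 3,
$$K_{h_\ell}+\tau_\ell=\Sigma(-c_\ell u_\ell,z_\ell)+\rho_\ell v_\ell\longrightarrow\rho\,(\bar b+\tau_*+v).$$
Take $\Phi=\bar b+v$. ∎

## 5. Proof of Theorem 3

Let $\mathcal A(h)=\Sigma(-cu,z)-cu$. This is the unique positive endomorphism with trace-free part $-cu$ and determinant $e^{\lambda f}a$. It depends pointwise and smoothly on $h$, and $(D_\tau)$ says
$$K_h+\tau=\mathcal A(h).$$

Put $\zeta=(\operatorname{tr}\mathcal A^{-1})^{-1}$ and $P=\zeta\mathcal A^{-1}$. Then $P>0$ and $\operatorname{tr}P=1$. Along a variation of $h$, the derivative $\dot{\mathcal A}$ differs from $\kappa\dot f\mathcal A-c\dot u$ by a scalar. That scalar is fixed by $\operatorname{tr}(P\dot{\mathcal A})=\lambda\zeta\dot f$. Thus
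$$\dot{\mathcal A}=\dot f\big(\kappa\mathcal A+(\lambda-r\kappa)\zeta\big)+c\big(\operatorname{tr}(P\dot u)-\dot u\big). \tag{5.1}$$

### 5.1. Uniqueness

We use a pointwise comparison principle, in the spirit of [FWYY, WYY].

**Lemma 6.** *Let $h=e^\eta h'$, and let the top eigenvalue of $\eta$ attain its maximum at $x_0$. Let $\pi$ be the orthogonal projection onto a corresponding eigenline. Then $\operatorname{tr}\big(\pi(K_h-K_{h'})\big)\ge0$ at $x_0$.*

*Proof.* The projection $\pi$ is the same for $h$ and $h'$. Rescale $h$ by a constant so that $h\le h'$ everywhere and $h(\cdot,e)=h'(\cdot,e)$ for a unit vector $e$ in the eigenline.

Extend $e$ to a local holomorphic section whose $h'$-covariant derivative vanishes at $x_0$. The function $|e|_h^2-|e|_{h'}^2$ has a maximum at $x_0$. The Bochner formula therefore gives
$$\langle\sqrt{-1}\Lambda R_he,e\rangle_h\ge\langle\sqrt{-1}\Lambda R_{h'}e,e\rangle_{h'}.$$

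Each component $\Theta$ of $\theta$ in a unitary coframe contributes $|\Theta^*e|^2-|\Theta e|^2$. We have $|\Theta e|_h\le|\Theta e|_{h'}$. Also $|\Theta^*e|$ is the dual norm of the functional $h(\Theta\,\cdot,e)=h'(\Theta\,\cdot,e)$, so it is at least as large for $h$ as for $h'$. ∎

*Proof of (a).* Let $h'$ be a solution, and let $\eta\ne0$ be $h'$-Hermitian. Suppose that the maximum of the operator norm of $\eta$ is attained by a positive eigenvalue, at a point $x_0$. Choose $\pi$ as in Lemma 6, and put $h_t=e^{t\eta}h'$. We claim that at $x_0$, for all $t$,
$$\frac d{dt}\operatorname{tr}\big(\pi\mathcal A(h_t)\big)<0. \tag{5.2}$$
For $r=1$ this is immediate from $\mathcal A=e^{\lambda f}a$.

For $r=2$, write $\eta(x_0)=p+\xi$ with $\xi=q(2\pi-1)$. Our assumption gives $p,q\ge0$ and $p+q>0$. We have $\dot f=-p$. Since $\mathcal A>\zeta$ and $\lambda\ge\kappa$,
$$\kappa\mathcal A+(\lambda-2\kappa)\zeta>0.$$
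So the first term of (5.1) contributes a nonpositive amount to (5.2), which is negative if $p>0$.

The second term vanishes if $q=0$. Suppose $q>0$. In an $h_t$-unitary eigenbasis of $u$, the matrix $\xi$ is Hermitian and $\dot u_{ij}=\xi_{ij}/\chi(u_j-u_i)$. Since $P$ is diagonal and positive with trace one,
$$\operatorname{tr}(P\dot u)=\operatorname{tr}(P\xi)<q.$$
On the other hand, $\frac12\big(\chi(d)^{-1}+\chi(-d)^{-1}\big)=\frac d2\coth\frac d2\ge1$. Hence
$$2q\operatorname{tr}(\pi\dot u)=\operatorname{tr}(\xi\dot u)\ge\operatorname{tr}\xi^2=2q^2.$$
So the second term contributes a negative amount. This proves (5.2).

If $h=e^\eta h'$ were a second solution, we could arrange the assumption on $\eta$ by interchanging $h$ and $h'$. Integrating (5.2) over $[0,1]$ would then contradict Lemma 6.

If $\eta\ne0$ lay in the kernel of the linearization, we could arrange the assumption by changing its sign. Lemma 6 applied to $h_t$ as $t\downarrow0$ gives $\operatorname{tr}(\pi\dot K)\ge0$. This contradicts $\dot K=\dot{\mathcal A}$ and (5.2).

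The linearization has scalar principal symbol, hence index zero, so it is invertible. The implicit function theorem and uniqueness give smooth dependence on $\tau$. ∎

### 5.2. Non-uniqueness

Now $r\ge2$. Let $\mathbf 1=(1,\dots,1)^T$, and let $e_i$ be the standard basis of $\mathbb R^r$.

*Step 1: reduction to an ODE.* Call a *profile* a smooth, even, $2$-periodic map
$$(A,c):\mathbb R\to(0,\infty)^r\times(0,\infty)$$
for which all the numbers $\int_0^1A_i\,dx$ are rational. With $A^\circ$ the trace-free part of $A$, define
$$f=\kappa^{-1}\log c,\qquad\phi^*=f\mathbf 1+A^\circ/c,\qquad a=e^{-\lambda f}\prod_iA_i,\qquad B=A-(\phi^*)''.$$

Take $X=\mathbb C/(2\mathbb Z+\sqrt{-1}\,d\,\mathbb Z)$ and $\omega=\frac12dx\wedge dy$, so that $\Delta=\partial_x^2+\partial_y^2$. Choose $d>0$ so that each $\int_XB_i\,\omega=d\int_0^1A_i\,dx$ lies in $2\pi\mathbb Z_{>0}$. Then $B_i$ is the mean curvature of a metric on an ample line bundle $L_i$. Let $h_0$ be the direct sum metric on $E=\bigoplus L_i$.

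For $h=\operatorname{diag}(e^{-\phi_i(x)})h_0$, the system $(D_0)$ becomes
$$\phi''+B=\mathcal A(x,\phi), \tag{5.3}$$
and $\phi^*$ is a solution. Any solution on $[0,1]$ with $\phi'(0)=\phi'(1)=0$ extends by reflection to a smooth solution on $X$.

By (5.1), the Jacobian of $\mathcal A$ at $\phi^*$ is
$$M(A,c)=\tfrac1r\,m\mathbf 1^T+c\,(I-\mathbf 1P^T),$$
where $\zeta=(\sum_iA_i^{-1})^{-1}$, $P_i=\zeta/A_i$ and $m=\kappa A+(\lambda-r\kappa)\zeta\mathbf 1$.

For a bounded matrix function $M$ on $[0,1]$, solve $Y''=MY$ with $Y(0)=I$ and $Y'(0)=0$, and put
$$\mathcal D(M)=\det Y'(1).$$
The integral equation $Y(x)=I+\int_0^x(x-t)M(t)Y(t)\,dt$ and the Arzelà–Ascoli theorem show that $\mathcal D$ is continuous under bounded weak-* convergence.

*Step 2: constant profiles have $\mathcal D>0$.* Suppose $M(A,c)\xi=-t\xi$ with $t\ge0$ and $\xi$ real. Let bars denote means of the components. Pair the equation with $P$ and with $\mathbf 1/r$ to get
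$$\lambda\zeta\bar\xi+t\,P^T\xi=0,\qquad c\,P^T\xi=(\bar m+c+t)\bar\xi.$$
The arithmetic–harmonic mean inequality gives $\bar m=\kappa(\bar A-r\zeta)+\lambda\zeta>0$. It follows that $\bar\xi=P^T\xi=0$, and then that $\xi=0$.

So $M=M(A,c)$ has no eigenvalue in $(-\infty,0]$. In particular $\det M>0$. Expansion in cosines shows that $\mathcal D(\delta M)\ne0$ for all $\delta>0$. For any constant matrix $M$,
$$\mathcal D(\delta M)=\delta^r\det M+O(\delta^{r+1})\quad\text{as }\delta\to0. \tag{5.4}$$
Hence $\mathcal D(M(A,c))>0$.

*Step 3: some profile has $\mathcal D<0$.* Let $\mathcal M$ be the closed convex hull of all the matrices $M(A,c)$. It is a cone, because $M$ is homogeneous of degree one in $(A,c)$.

It suffices to find a step function with values in $\mathcal M$ and $\mathcal D<0$. Indeed, each of the following operations, done in order, can be made to change $\mathcal D$ arbitrarily little:

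- replace each value by a finite convex combination of matrices $M(A,c)$;
- replace each combination by a rapid alternation of its terms;
- extend the resulting step function $(A,c)$ evenly and periodically, and mollify it;
- multiply each $A_i$ by a constant near $1$ to make its integral rational.

Letting $c\to0$ shows that $m\mathbf 1^T\in\mathcal M$. Letting also $A\to e_i$ gives $e_i\mathbf 1^T\in\mathcal M$. Letting $A\to0$, with $A_i$ much smaller than the other components, gives $I-\mathbf 1e_i^T\in\mathcal M$.

*The case $r=2$, $\lambda<\kappa$.* Take $A_1=1$ and $A_2$ large. Then $m_1$ is close to $\lambda-\kappa<0$. The matrix $m\mathbf 1^T+I-\mathbf 1e_1^T\in\mathcal M$ has determinant $2m_1<0$. By (5.4), a small multiple of it has $\mathcal D<0$.

*The case $r\ge3$.* Let $S$ be the permutation matrix interchanging $e_1$ and $e_2$. Put
$$M_0=7e_2\mathbf 1^T+I-\mathbf 1e_1^T,\qquad M_1=SM_0S,\qquad N=I+M_0.$$
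Both $M_0$ and $M_1$ lie in $\mathcal M$. Let $M$ equal $M_0/\delta$ on $[0,\delta]$, equal $M_1/\delta$ on $[1-\delta,1]$, and vanish elsewhere. As $\delta\to0$,
$$Y'(1)\to M_0+M_1(I+M_0)=(SN)^2-I,$$
so $\mathcal D(M)\to\det(N-S)\det(N+S)$.

The subspace with basis $e_1,e_2,\mathbf 1$ is invariant under $N$ and $S$. In this basis,
$$N-S=\begin{pmatrix}2&-1&0\\6&9&7r\\-1&0&0\end{pmatrix},\qquad N+S=\begin{pmatrix}2&1&0\\8&9&7r\\-1&0&2\end{pmatrix}.$$
On the quotient, $N=2$ and $S=1$. Therefore
$$\mathcal D(M)\longrightarrow7r\,(20-7r)\,3^{r-3}<0.$$

*Step 4: a second solution.* Let $(A^s,c^s)$, $0\le s\le1$, interpolate linearly between the average of the profile from Step 3 and that profile. The integrals of the $A_i^s$ are constant, so $X$ and $E$ stay fixed.

For small $\xi\in\mathbb R^r$, solve the corresponding equation (5.3) with $\phi(0)=\phi^{*,s}(0)+\xi$ and $\phi'(0)=0$. Put $G_s(\xi)=\phi'(1)$. These maps are defined on a common small closed ball. They satisfy $G_s(0)=0$ and $\det dG_s(0)=\mathcal D(M(A^s,c^s))$.

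Suppose $0$ were the only zero of $G_s$ for every $s$. Then the Brouwer degree on the ball would be independent of $s$. But it would equal $+1$ at $s=0$ and $-1$ at $s=1$. So some $G_s$ has another zero, and this gives a second solution of $(D_0)$. ∎

## 6. Proof of Theorem 4

If $K_h+t\operatorname{tr}K_h>0$, then (2.1) gives
$$\nu_r\ge\int\min\operatorname{eig}K_h>-t\deg E.$$

Conversely, assume $\nu_r+t\deg E>0$, and put $T=t+1/r>0$. Since $\nu_r\le\deg E/r$, we have $\deg E>0$. For $s\in[0,1]$ define
$$\gamma=\frac{\varepsilon e^{\kappa f}}T,\qquad Z=s\gamma u,\qquad m=\Big(\frac{e^{\lambda f}a}{T\det(I-Z)^{1/r}}\Big)^{1/(1+\beta)},\qquad c=T\gamma m$$
on the open set $U=\{Z<I\}$. Consider
$$\Delta f=m/r-b,\qquad K^\circ(u)=-cu. \tag{6.1}$$
A solution has $\operatorname{tr}K_h=m$, so $\int m=\deg E$. At $s=1$ it has $K_h+t\operatorname{tr}K_h=Tm(I-Z)$, and so it solves $(D'_t)$.

Let $f_1$ solve $\Delta f_1=\bar b-b$. Since $\bar b>0$, for large $C$ the functions $f_1-C$ and $f_1+C$ are a subsolution and a supersolution of the scalar equation at $s=0$. So condition (i) of Lemma 5 holds. We verify (ii).

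*Step 1: the oscillation of $f$.* Since $\operatorname{tr}Z=0$ and $Z<I$, we have $|Z|\le C$ and $\det(I-Z)\le1$. The maximum principle gives $f\le C$. Also $\Delta f\ge-C$, so
$$\int(\sup f-f)\le C,\qquad\sup\gamma\le C\int\gamma.$$
The first estimate of Lemma 2 gives
$$s\sup|u|\int\gamma\le\int|Z|+\sup\gamma\int(\sup|u|-|u|)\le C.$$
Therefore $|Z|\le Ce^{\kappa(f-\sup f)}$. So for some uniform $C_1>0$ we have $|Z|\le\frac12$, and hence $\Delta f\le C$, on the set $\{f<\sup f-C_1\}$.

Choose a smooth convex function $\eta$ that vanishes on $(-\infty,0]$ and satisfies $0\le\eta'\le1$ and $\eta(x)\ge x-1$. The function $\eta(\sup f-C_1-f)$ has bounded integral, and its Laplacian is bounded below. By (F1) it is bounded above. Thus $\operatorname{osc}f\le C$.

*Step 2: the bound $m\le C$.* This is clear for $s=0$. For $s>0$ put
$$y=(s\gamma)^{-1},\qquad W=u-y=-y(I-Z)<0,\qquad p=\operatorname{tr}(I-Z)^{-1}\ge r.$$
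Up to an additive constant, $Q=r\log(m^{1+\beta}/a)$ equals
$$r(\lambda-\kappa)f-\log\det(-W).$$

The metric $e^Wh_0$ has mean curvature $b+\Delta y-cu$. Lemma 1 with the convex function $\psi(x)=-\log(-x)$ gives
$$-\Delta\log\det(-W)\ge\operatorname{tr}\big((-W)^{-1}(\Psi+cu-\Delta y)\big).$$
We have $y^{-1}\le C$, and
$$\operatorname{tr}(-W)^{-1}=p/y,\qquad\operatorname{tr}\big((-W)^{-1}u\big)=p-r\ge0,\qquad\Delta y=y\big(\kappa^2|\partial f|^2-\kappa\Delta f\big).$$
Consequently
$$\Delta Q\ge\big(r\lambda+\kappa(p-r)\big)\Delta f-p\big(\kappa^2|\partial f|^2+C\big).$$
The coefficient of $\Delta f$ is at least $p\min(\lambda,\kappa)$. Evaluating at a maximum of $Q$ gives
$$\sup m\le C\big(1+\sup|\partial f|^2\big). \tag{6.2}$$

We finish with a rescaling argument, as in [DK]. Suppose $\sup|\partial f_\ell|\to\infty$. Dilate $f_\ell-\sup f_\ell$ by this factor around a point of maximal gradient. The rescaled functions are bounded by Step 1. Their Laplacians are bounded by (6.2), with lower bounds tending to zero.

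A subsequence therefore converges in $C^1_{\rm loc}$ to a bounded nonconstant subharmonic function on $\mathbb C$. No such function exists. So $|\partial f|\le C$, and $m\le C$.

*Step 3: the lower bound for $f$.* We now have $c\le C\sup\gamma$ and $\int c\ge T\deg E\,\inf\gamma$. By Step 1, $c\le C\int c$.

Suppose $f_\ell\to-\infty$, and omit the index $\ell$. Let $u_{\max}\ge0$ and $Z_{\max}\in[0,1)$ be the top eigenvalues of $u$ and $Z$. Since $(1-Z_{\max})^{1+\beta}\le\det(I-Z)^{1/r}$,
$$\big(m(1-Z_{\max})\big)^{1+\beta}\le e^{\lambda f}a/T\longrightarrow0$$
uniformly.

On the other hand, Lemma 3 gives $\int cu_{\max}\to\deg E/r-\nu_r$ along a subsequence. Hence
$$\int Tm(1-Z_{\max})\ge T\deg E-\int cu_{\max}\longrightarrow\nu_r+t\deg E>0.$$
This is a contradiction, so $f\ge-C$.

Lemma 2 now bounds $u$. The definition of $m$ and the bound $m\le C$ give $\det(I-Z)\ge C^{-1}$. So all graphs lie in a compact subset of $U$, and Lemma 5 completes the proof. ∎
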